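# Rapid ultrafilters and Shelah's theorem on ccc forcing with the Sacks or Laver property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shelah proved that, consistently, no nontrivial ccc forcing has the Sacks property, or even the Laver property. We give a short proof. A counting argument in ZFC shows that if some ccc forcing with the Laver property adds a real, then there is a rapid ultrafilter. Shelah's statement therefore holds in every model of Suslin's Hypothesis without rapid ultrafilters. We include a complete construction of such a model.

## 1. Introduction

A forcing is *nontrivial* if some condition forces that the generic filter is not in the ground model.

A pair of models $W\subseteq W'$ has the *Laver property* if the following holds. Whenever $\langle E_n:n<\omega\rangle\in W$ is a sequence of finite sets and $x\in W'\cap\prod_n E_n$, there is $\langle H_n:n<\omega\rangle\in W$ with
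$$x(n)\in H_n\subseteq E_n\quad\text{and}\quad |H_n|\le n+1\qquad\text{for all }n.$$
A forcing has the Laver property if all its generic extensions have it over the ground model. The *Sacks property* also requires every new function in $\omega^\omega$ to be bounded by an old one.

**Theorem 1 (Shelah [12]).** *If ZFC is consistent, then so is ZFC together with the statement: every nontrivial forcing with the Laver property, and in particular every nontrivial forcing with the Sacks property, has an uncountable antichain.*

### Previous work

Shelah first treated Souslin ccc forcings [10] and then proved Theorem 1 in [12]. For the Sacks property alone, Veličković [13] derived the conclusion from the Open Coloring Axiom, and Quickert [7] showed it consistent with CH. These results do not cover the Laver property. Both PFA and CH give a Ramsey ultrafilter, and Mathias forcing relative to such an ultrafilter is ccc and has the Laver property. Shelah's is the only earlier proof of the full theorem that I know.

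### What is new

A nonprincipal ultrafilter $\mathcal U$ on $\omega$ is *rapid* if for every increasing $f\in\omega^\omega$ there is $X\in\mathcal U$ with $|X\cap f(n)|\le n$ for all $n$. The new ingredient is the following theorem of ZFC.

**Theorem 2.** *If some ccc forcing with the Laver property adds a real, then there is a rapid ultrafilter in the ground model.*

Horvath and Özalp [4, Theorem 2.8 and Proposition 3.2] proved a special case: if Laver forcing relative to an ultrafilter $\mathcal U$ has the Laver property, then $\mathcal U$ is rapid. In a similar spirit, Błaszczyk and Shelah [3] obtained a nowhere dense ultrafilter from any atomless $\sigma$-centered forcing that adds no Cohen real. To my knowledge, Theorem 2 and the resulting proof of Theorem 1 are new.

We use Shelah's iteration and the same general iteration theorems. The simplification lies in the proof that this iteration works. Shelah's argument has three parts.

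1. From a Mathias name for a thin tree, he constructs continuum many conditions and covering trees, any two of which share only finitely many branches.
2. He attaches such a name to each Mathias stage, passes to continuous readings and hereditarily countable names, and presses down twice to make these data constant on a stationary set.
3. He assembles an antichain using $\aleph_1$ different stages.

Theorem 2 makes it unnecessary to construct an antichain. We only have to show that a given ultrafilter is not rapid. This takes one stage of the iteration and one density argument about finite sets of integers.

That last step is classical in substance. Miller [6] proved that there are no rapid ultrafilters in Laver's model, and the analogue for Mathias forcing is well known. We prove the version we need in full.

The proof of Theorem 1 occupies Sections 2–4. An appendix, which that proof does not use, recovers Shelah's auxiliary theorem on trees and his antichains of size continuum.

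**Notation.** We write $q\le p$ when $q$ is stronger than $p$. We identify $n$ with $\{0,\dots,n-1\}$, so $A\setminus n=\{a\in A:a\ge n\}$. "Increasing" means strictly increasing, and $\subseteq^*$ is inclusion modulo a finite set. The $k$-th level of a tree $T\subseteq2^{<\omega}$ is $T\cap2^k$, and $[T]$ is its set of infinite branches. Suslin's Hypothesis (SH) says that there are no Suslin trees.

## 2. The reduction in ZFC

We use the splitting levels of the tree of possible values of a name, as in [10]. The filter built from them is reminiscent of Raisonnier's filter [8].

**Proof of Theorem 2.** Work below a condition forcing that $\dot r\in2^\omega$ is new. For each condition $p$, put
$$T_p=\{u\in2^{<\omega}:\text{some }q\le p\text{ forces }u\subseteq\dot r\},\qquad S_p=\{|u|:u^\frown0,\ u^\frown1\in T_p\}.$$
These sets have three properties.

* **(S1)** If $q\le p$, then $T_q\subseteq T_p$ and $S_q\subseteq S_p$.
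* **(S2)** $S_p$ is infinite. Indeed, if $S_p\subseteq k$ and $q\le p$ decides $\dot r\restriction k$, then $T_q$ is a single branch. So $q$ forces $\dot r$ to be old.
* **(S3)** $|S_p\cap k|<|T_p\cap2^k|$ for all $k$. Indeed, $T_p$ has no terminal nodes, so its levels never decrease in size, and they increase just after each level in $S_p$.

For $X\subseteq\omega$, let $D_X=\{p:S_p\subseteq^*X\}$, and define
$$\mathcal F=\{X\subseteq\omega:D_X\text{ is dense}\}.$$
Each $D_X$ is open by (S1), and $D_{X\cap Y}=D_X\cap D_Y$. So $\mathcal F$ is a filter containing the cofinite sets. It is proper by (S2). We show that any ultrafilter extending $\mathcal F$ is rapid.

Let $g\in\omega^\omega$ be increasing. Apply the Laver property to $n\mapsto\dot r\restriction g(n)$. It gives densely many $p$ such that $|T_p\cap2^{g(n)}|\le n+1$ for all $n$. By (S3), these conditions satisfy
$$|S_p\cap g(n)|\le n\qquad\text{for all }n.$$
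Take a maximal antichain of such conditions. By the ccc we can list it as $\{p_k:k<\omega\}$, allowing repetitions. Put
$$X=\bigcup_{k<\omega}\bigl(S_{p_k}\setminus g(k)\bigr).$$
The open set $D_X$ contains every $p_k$, so $X\in\mathcal F$. Only the terms with $k<n$ contribute below $g(n)$. Hence $|X\cap g(n)|\le n^2$ for all $n$.

Finally, given an increasing $f$, apply this with $g(n)=f((n+1)^2)$. Whenever $n^2\le j<(n+1)^2$, we get
$$|X\cap f(j)|\le|X\cap g(n)|\le n^2\le j.\qquad\blacksquare$$

Forcings that add no reals are handled by a classical fact, also used in [12].

**Lemma 3.** *If a nontrivial ccc forcing adds no reals, then there is a Suslin tree.*

**Proof.** Pass to the Boolean completion below a condition witnessing nontriviality. This algebra is atomless, is ccc and adds no reals. We build maximal antichains $A_\alpha$ for $\alpha<\omega_1$, each refining the earlier ones.

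Let $A_0=\{1\}$, and obtain $A_{\alpha+1}$ by splitting each member of $A_\alpha$ in two. At a limit $\alpha$, the set $\bigcup_{\beta<\alpha}A_\beta$ is countable, so its intersection with the generic filter lies in the ground model. Let $A_\alpha$ be a maximal antichain of conditions deciding this intersection. It refines every earlier $A_\beta$.

Under the reverse order, $\bigcup_\alpha A_\alpha$ is a tree of height $\omega_1$. Incomparable nodes are incompatible, so its antichains are countable. Every node splits, so an uncountable branch would give an uncountable antichain. Thus the tree is Suslin. $\blacksquare$

Theorem 2 and Lemma 3 together give the reduction.

**Corollary 4.** *If SH holds and there are no rapid ultrafilters, then no nontrivial ccc forcing has the Laver property.*

## 3. One Mathias real

A Mathias condition is a pair $(s,A)$, where $s\subseteq\omega$ is finite and $A\subseteq\omega$ is infinite and lies above $s$. We have $(t,B)\le(s,A)$ if $s\subseteq t\subseteq s\cup A$ and $B\subseteq A$. We identify the generic set $m$ with its increasing enumeration $m(0)<m(1)<\cdots$.

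We use the following textbook facts [2, 5].

* Mathias forcing is proper and has the Laver property.
* A condition $(s,A)$ belongs to the generic filter exactly when $s\subseteq m\subseteq s\cup A$.
* (*Pure decision.*) For every $(s,A)$ and every sentence, some $(s,B)\le(s,A)$ decides the sentence.

The next lemma adapts Miller's argument [6] to Mathias forcing. The limit sets $Y_t$ in its proof are simpler relatives of the limit trees in [10, 12].

**Lemma 5.** *Let $\mathcal U$ be a nonprincipal ultrafilter on $\omega$ in a model $W$. Let $m$ be Mathias generic over $W$, and suppose $W[m]\subseteq W'$ has the Laver property. If $X\subseteq\omega$ is in $W'$ and $|X\cap m(n)|\le n$ for all $n$, then $X$ is disjoint from some member of $\mathcal U$.*

**Proof.** Apply the Laver property to $n\mapsto X\cap m(n)\in[m(n)]^{\le n}$, obtaining $\langle H_n:n<\omega\rangle\in W[m]$. Put
$$Y=\Bigl\{j: j\in\bigcup H_n\text{ for every }n\text{ with }j<m(n)\Bigr\}.$$
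Then $X\subseteq Y\in W[m]$, and $|Y\cap m(n)|\le n(n+1)$ for all $n$.

Now work in $W$. Let $\dot Y$ be a name for $Y$, and let $(s,A)$ be any condition forcing these bounds. By density, it suffices to find an extension of $(s,A)$ forcing $\dot Y$ to be disjoint from a member of $\mathcal U$.

*Step 1: finite limit sets.* For finite $t\subseteq A$ and $N$ above $s\cup t$, write
$$p(t,N)=(s\cup t,\ A\setminus N).$$
After shrinking $A$, we may assume that for all $t$ and $j$, the condition $p(t,N)$ decides "$j\in\dot Y$" once $N$ is large enough. To arrange this, list the countably many pairs $(t,j)$ and apply pure decision to each in turn. This gives a decreasing sequence of infinite subsets of $A$. Replace $A$ by an infinite subset almost contained in all of them.

Let $Y_t$ be the set of $j$ for which the decision is positive. For all $t$ and $k$ we then have
$$p(t,N)\Vdash\dot Y\cap k=Y_t\cap k\qquad\text{for all large }N.\tag{1}$$
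Let $\ell=|s\cup t|$. The condition $p(t,N)$ forces $\dot m(\ell)\ge N$. Taking $N\ge k$ in (1) gives $|Y_t\cap k|\le\ell(\ell+1)$ for every $k$. So $Y_t$ is finite.

*Step 2: thinning.* Choose $a_0<a_1<\cdots$ in $A$, taking $a_n$ so large that for every $t\subseteq\{a_i:i<n\}$:

* **(a)** $Y_t\subseteq a_n$;
* **(b)** if $n>0$, then $p(t,a_n)\Vdash\dot Y\cap a_{n-1}=Y_t\cap a_{n-1}$.

For infinite $Z\subseteq\omega$, let $q_Z=(s,\{a_n:n\in Z\})$. We claim that
$$q_Z\Vdash\dot Y\cap[a_n,a_{n+1})=\emptyset\qquad\text{whenever }n,n+1\notin Z.\tag{2}$$
Consider any generic filter containing $q_Z$, and let $t$ be the intersection of its Mathias real with $\{a_i:i<n\}$. That real omits $a_n$ and $a_{n+1}$, so $p(t,a_{n+2})$ is in the filter. By (b) at $n+2$ and (a) at $n$, this condition forces $\dot Y\cap a_{n+1}\subseteq Y_t\subseteq a_n$. This proves (2).

*Step 3: pigeonhole.* The three sets
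$$B_i=\bigcup_{n\equiv i\ (\mathrm{mod}\ 3)}[a_n,a_{n+1})\qquad(i<3)$$
partition a cofinite set, so some $B_i$ is in $\mathcal U$. Let $Z=\{n:n\equiv i+2\pmod 3\}$. By (2), $q_Z$ forces $\dot Y\cap B_i=\emptyset$. $\blacksquare$

## 4. The model

Start with a model $V$ of GCH. As in [12], take a countable support iteration $\langle\mathbb P_\alpha,\dot{\mathbb Q}_\alpha:\alpha<\omega_2\rangle$ of the following form.

* At even stages, including all limit stages, use Mathias forcing.
* At odd stages, bookkeeping supplies a relation on $\omega_1$. Force with it if it is a Suslin tree in which every node has extensions at all higher levels. Otherwise force trivially.

Forcing with such a tree is ccc, adds no reals and adds an uncountable branch. So every iterand is proper, has the Laver property and has size at most continuum.

Let $G$ be generic for $\mathbb P_{\omega_2}$, and write $W_\alpha=V[G\cap\mathbb P_\alpha]$. We use two standard facts about such iterations.

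**(I)** [1; 11, Chapter III] The forcing $\mathbb P_{\omega_2}=\bigcup_{\alpha<\omega_2}\mathbb P_\alpha$ is proper and $\aleph_2$-cc. For $\alpha<\omega_2$, the model $W_\alpha$ satisfies CH and $2^{\aleph_1}=\aleph_2$. If $\delta\le\omega_2$ has uncountable cofinality, every real of $W_\delta$ lies in an earlier $W_\alpha$. Every subset of $\omega_1$ in $W_{\omega_2}$ lies in an earlier $W_\alpha$.

**(II)** [11, Chapter VI; 9, Theorem 5.5] A countable support iteration of proper forcings with the Laver property has the Laver property. Applied to the tails of our iteration, this shows that each pair $W_\alpha\subseteq W_{\omega_2}$ has the Laver property.

By (I), the bookkeeping can be arranged so that every relation on $\omega_1$ in any $W_\alpha$, $\alpha<\omega_2$, is considered at a later odd stage.

We also need the usual reflection argument.

**Lemma 6.** *For every function $F:2^\omega\to2^\omega$ in $W_{\omega_2}$, there are arbitrarily large $\delta<\omega_2$ of cofinality $\omega_1$ such that $F\restriction W_\delta\in W_\delta$.*

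**Proof.** Work in $V$ with a name $\dot F$. For each $\alpha<\omega_2$, since $\mathbb P_\alpha$ forces CH, we can fix $\aleph_1$ many $\mathbb P_\alpha$-names forced to list all the reals of $W_\alpha$. For each such name $\sigma$ and each $n$, choose a maximal antichain deciding $\dot F(\sigma)(n)$. By the $\aleph_2$-cc, all the antichains chosen for $\alpha$ lie in $\mathbb P_{h(\alpha)}$ for some $h(\alpha)<\omega_2$.

Let $\delta<\omega_2$ have cofinality $\omega_1$ and be closed under $h$. By (I), the names fixed at stages below $\delta$ list all the reals of $W_\delta$. The filter $G\cap\mathbb P_\delta$ evaluates these names and meets the associated antichains. So $F\restriction W_\delta$ can be defined in $W_\delta$. $\blacksquare$

**Proof of Theorem 1.** By Corollary 4, it suffices to check two statements in $W_{\omega_2}$.

*SH holds.* Otherwise there is a Suslin tree on $\omega_1$ in which every node has extensions at all higher levels. It belongs to some $W_\alpha$ with $\alpha<\omega_2$. Since $\omega_1$ is preserved, it is Suslin in every later intermediate model. So at some odd stage we added an uncountable branch to it, a contradiction.

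*There are no rapid ultrafilters.* Let $\mathcal U$ be a nonprincipal ultrafilter. Lemma 6, applied to its characteristic function, gives a limit $\delta<\omega_2$ with $\mathcal U\cap W_\delta\in W_\delta$. This set is a nonprincipal ultrafilter in $W_\delta$. Let $m$ be the Mathias real added at stage $\delta$. By (II) and Lemma 5, every $X\subseteq\omega$ with $|X\cap m(n)|\le n$ for all $n$ is disjoint from a member of $\mathcal U$. No such $X$ belongs to $\mathcal U$, so $\mathcal U$ is not rapid. $\blacksquare$

## Appendix. Shelah's additional conclusions

Shelah derives Theorem 1 from a statement about families of trees [12, Section 3]. We have bypassed that statement, but it too can be proved using a single stage of the iteration. His statement corresponds to the bound $b(f\restriction n)=f(n-1)$, with $b(\emptyset)=1$, in the following proposition.

**Proposition 7.** *The following holds in $W_{\omega_2}$, where $2^{\aleph_0}=\aleph_2$. Let $b:\omega^{<\omega}\to\omega$. Suppose each increasing $f$ is assigned a tree $T(f)\subseteq2^{<\omega}$ with*
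$$|T(f)\cap2^{f(n)}|\le b(f\restriction n)\qquad\text{for all }n.$$
*Then there are a countable $C\subseteq2^\omega$ and a family of $2^{\aleph_0}$ increasing functions such that $[T(f)]\cap[T(g)]$ is a finite subset of $C$ for all distinct $f,g$ in the family.*

**Proof.** Delete the nodes that lie on no infinite branch, so that the trees have no terminal nodes.

A *scheme* $c$ consists of integers $a_0<a_1<\cdots$ and finite sets $C_0\subseteq C_1\subseteq\cdots\subseteq2^\omega$ such that distinct members of $C_n$ differ below $a_n$. For infinite $Z\subseteq\omega$, say that an increasing $f$ *fits* $(c,Z)$ if $\operatorname{ran}f\subseteq^*\{a_n:n\in Z\}$ and
$$T(f)\cap2^{a_{n+1}}\subseteq\{y\restriction a_{n+1}:y\in C_n\}\qquad\text{whenever }n,n+1\notin Z.\tag{3}$$

*Claim. There is a scheme $c$ such that for every infinite $Z$, some $f$ fits $(c,Z)$.*

Otherwise choose a counterexample $Z(c)$ for each $c$. Schemes are coded by reals. So Lemma 6 gives a limit $\delta<\omega_2$ such that $W_\delta$ contains both $b$ and the restriction of $c\mapsto Z(c)$ to $W_\delta$. Let $m$ be the Mathias real added at stage $\delta$.

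Apply (II) to $n\mapsto T(m)\cap2^{m(n)}\in[2^{m(n)}]^{\le b(m\restriction n)}$, obtaining $\langle H_n:n<\omega\rangle\in W_\delta[m]$. Form the tree of all $u$ such that $u\restriction m(n)\in\bigcup H_n$ whenever $m(n)\le|u|$. Let $K$ consist of the nodes with arbitrarily long extensions in this tree. Then $T(m)\subseteq K\in W_\delta[m]$. Moreover, $K$ has no terminal nodes and
$$|K\cap2^{m(n)}|\le(n+1)\,b(m\restriction n)\qquad\text{for all }n.$$

Work in $W_\delta$, below any $(s,A)$ forcing that $\dot K$ is a tree with these last two properties. Apply Step 1 of Lemma 5 to the statements "$u\in\dot K$". It gives trees $K_t$ without terminal nodes such that, for each $k$ and all large $N$, the condition $p(t,N)$ forces $\dot K$ and $K_t$ to agree through level $k$.

For $\ell=|s\cup t|$, the condition $p(t,N)$ forces that $\dot m\restriction\ell$ enumerates $s\cup t$ and that $\dot m(\ell)\ge N$. The level sizes of $\dot K$ are nondecreasing, so the level sizes of $K_t$ are bounded. Thus $[K_t]$ is finite.

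Recursively put
$$C_n=\bigcup\bigl\{[K_t]:t\subseteq\{a_i:i<n\}\bigr\}.$$
Choose $a_n\in A$ above the earlier $a_i$ and so large that distinct members of $C_n$ differ below $a_n$. If $n>0$, also require, for each $t\subseteq\{a_i:i<n\}$, that $p(t,a_n)$ force $\dot K$ and $K_t$ to agree through level $a_{n-1}$.

This defines a scheme $c\in W_\delta$. Hence $(s,\{a_n:n\in Z(c)\})$ is a condition in $W_\delta$ extending $(s,A)$. By the argument for (2), it forces (3) with $\dot K$ in place of $T(f)$ and with $Z=Z(c)$. By density, $m$ fits $(c,Z(c))$ for some $c$. This contradiction proves the claim.

Fix $c$ as in the claim, and put $C=\bigcup_nC_n$. Take an almost disjoint family of $2^{\aleph_0}$ infinite sets of even numbers. For each $Z$ in it, choose $f_Z$ fitting $(c,Z)$. These functions are distinct, because their ranges are almost disjoint.

Suppose $Z\cap Z'\subseteq N$ and $x\in[T(f_Z)]\cap[T(f_{Z'})]$. For every $n\ge N$, the pair $\{n,n+1\}$ is disjoint from $Z$ or from $Z'$. So (3) gives $y_n\in C_n$ agreeing with $x$ below $a_{n+1}$. Then $y_n$ and $y_{n+1}$ both lie in $C_{n+1}$ and agree below $a_{n+1}$, so they are equal. Therefore $x=y_N$, which lies in the finite set $C_N$. $\blacksquare$

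**Corollary 8** (cf. [12, Section 4]). *In $W_{\omega_2}$, every forcing with the Laver property that adds a real has an antichain of size $2^{\aleph_0}$.*

**Proof.** Use the notation of Section 2, noting that (S1)–(S3) do not require the ccc. For each increasing $f$, choose $p_f$ with $|T_{p_f}\cap2^{f(n)}|\le n+1$ for all $n$. Apply Proposition 7 to $T(f)=T_{p_f}$. If $q\le p_f,p_g$, then $[T_q]\subseteq[T(f)]\cap[T(g)]$, and $[T_q]$ is infinite by (S2) and (S3). So the conditions indexed by the resulting family are pairwise incompatible. $\blacksquare$
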